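\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{^{\sf T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{{\cal #1}}
\newcommand{\T}{{\cal T}}
\newcommand{\Sm}{{\cal S}}
\newtheorem{remark}{Remark}[section]

\title{Instance optimality and exponential convergence of an $hp$-adaptive
Gauss collocation method for constrained optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $hp$-adaptive Gauss collocation method is analyzed for nonlinear optimal
control problems with mixed control-state constraints and endpoint constraints.
Under the usual independence, controllability, and second-order conditions,
the method converges locally and is instance optimal: up to constant factors,
its error is that of the best piecewise polynomial approximation of the optimal
state and costate, with free mesh points and free degrees.
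For analytic data, the error decays exponentially in the total number of
collocation points, even though the optimal control is not smooth.
Nothing is assumed about the number, location, or nondegeneracy of the junction
times. The proof rests on a stability estimate that is uniform in the mesh and
the degrees, and on an averaging inequality that bounds the error in Gauss
interpolation by the error in best $L^2$ approximation.
\end{abstract}

\section{Introduction}
The appeal of orthogonal collocation in optimal control is exponential
convergence. For unconstrained problems with smooth solutions, this was proved
for the Gauss scheme by Hager, Hou, and Rao \cite{HHR}. Constraints spoil it,
since the control usually has a corner at each junction where a constraint
becomes active or inactive. Hager, Liu, Mohapatra, Rao, and Wang \cite{HLMRW}
showed that a global polynomial of degree $N$ still converges for control
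constrained problems, with error $O(N^{3/2-p})$ when the state and costate lie
in $H^p$. Here $p$ is typically close to 2. They assumed a strongly convex
Hamiltonian, a small Jacobian of the dynamics, and a matrix bound that was later
proved in \cite{CDHY}. The $hp$-Radau theory in \cite{HHMRW} gives an exponential
rate when the solution is smooth on each mesh interval. This requires mesh points
at the junctions, which are unknown.

In practice one relies on adaptive mesh refinement
\cite{DHR,HR,LHR,MHR,PHR}, as in the software GPOPS-II \cite{GPOPS}.
These procedures work well, but we know of no convergence proof for any of them.
Another approach makes the junction times variables of the discrete problem
\cite{AR,EHR,TM}. It can give geometric convergence \cite{TM}, but the arc
structure must be identified first. Residual-based certificates for a computed
solution are given in \cite{ZM}. Optimal rates are known for adaptive methods of
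fixed order in elliptic control problems \cite{GY} and in time stepping
\cite{FN}, and exponential rates for elliptic boundary control appear in
\cite{WW}. Closest in spirit to our work is the instance optimal $hp$-finite
element method of Canuto, Nochetto, Stevenson, and Verani \cite{CNSV}, which uses
Binev's algorithm \cite{Binev} and competes with meshes obtained by bisection.

We prove that mesh adaptation restores exponential convergence for constrained
control problems, and that the resulting meshes are nearly the best possible.
From \cite{CNSV} we take the idea of designing each mesh by near-best
approximation of a computed function. The discrete problem is the standard Gauss
collocation scheme of \cite{Benson,Garg}, without modification.

The problems considered are
\begin{equation}\label{P}
\begin{array}{cl}
\mbox{minimize}& C(x(-1),x(1))\\
\mbox{subject to}& \dot x(t)=f(x(t),u(t)),\quad g(x(t),u(t))\le 0,\quad t\in\Omega,\\
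& b(x(-1),x(1))=0,
\end{array}
\end{equation}
where $\Omega=[-1,1]$, $x(t)\in\R^n$, $u(t)\in\R^m$, and $g$ and $b$ have $n_g$
and $n_b$ components. Integral costs, time-dependent data, and a free final time
are brought to this form by adding states. Write $x_\partial=(x(-1),x(1))$ and
\[
H(x,u,\lambda,\mu)=\lambda\tr f(x,u)+\mu\tr g(x,u),\qquad
\ell(x_\partial,\nu)=C(x_\partial)+\nu\tr b(x_\partial).
\]
Derivatives of $\ell$ are taken with respect to $x_\partial$. The first-order
optimality conditions are
\begin{eqnarray}
&\dot x=f(x,u),\qquad \dot\lambda=-\nabla_xH(x,u,\lambda,\mu),&\label{ode}\\
&\nabla_uH(x,u,\lambda,\mu)=0,\quad g(x,u)\le0,\quad\mu\ge0,\quad\mu\tr g(x,u)=0,&\label{point}\\
&(-\lambda(-1),\lambda(1))=\nabla\ell(x_\partial,\nu),\qquad b(x_\partial)=0.&\label{bc}
\end{eqnarray}
We set $z=(x,\lambda)$ and $y=(z,\nu)$, and abbreviate (\ref{bc}) as $G(y)=0$.
The next hypothesis is always in force.

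\smallskip
{\bf Smoothness.}
Problem (\ref{P}) has a local minimizer $(x^*,u^*)$ with multipliers
$(\lambda^*,\mu^*,\nu^*)$ satisfying (\ref{ode})--(\ref{bc}), where $u^*$ and
$\mu^*$ are continuous and $x^*$ and $\lambda^*$ are $C^1$.
The functions $f$ and $g$ are $C^2$ near the optimal trajectory, and $C$ and $b$
are $C^2$ near $x^*_\partial$.
\smallskip

Derivatives written without arguments are evaluated along this solution. Let
$A=\nabla_xf$ and $B=\nabla_uf$, let $Q_t(\xi,v)$ be the quadratic form of
$\nabla^2_{(x,u)}H$ at time $t$, and define
\[
\C{A}(t)=\{l: g_l(x^*(t),u^*(t))=0\},\qquad \C{A}_+(t)=\{l:\mu^*_l(t)>0\}.
\]
Let $\C{V}(\C{A})$ be the space of $(\xi,v)\in H^1\times L^2$ such that, for
almost every $t$,
\[
\dot\xi=A\xi+Bv\quad\mbox{and}\quad(\nabla_xg\,\xi+\nabla_ug\,v)_l=0
\ \mbox{ for all } l\in\C{A}(t).
\]
The space $\C{V}(\C{A}_+)$ is defined in the same way. We use three assumptions.
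\begin{itemize}
\item[(A1)] For each $t$, the gradients $\nabla_ug_l$, $l\in\C{A}(t)$, are
linearly independent.
\item[(A2)] The map $(\xi,v)\mapsto\nabla b\,\xi_\partial$ takes $\C{V}(\C{A})$
onto $\R^{n_b}$.
\item[(A3)] For each $t$, $\nabla_{uu}H$ is positive definite on the vectors
orthogonal to $\nabla_ug_l$, $l\in\C{A}_+(t)$. Moreover,
\[
\C{Q}(\xi,v):=\xi_\partial\tr\nabla^2\ell\,\xi_\partial+\int_\Omega Q_t(\xi,v)\,dt>0
\]
for every nonzero $(\xi,v)\in\C{V}(\C{A}_+)$ with $\nabla b\,\xi_\partial=0$.
\end{itemize}
These are the customary independence, controllability, and strong second-order
conditions of stability theory; compare \cite{DHM,DHPY}. Strict complementarity
is not required, and neither is any bound on $A$. In the setting of \cite{HLMRW},
with the control set described by convex $C^2$ inequalities satisfying (A1),
condition (A2) is automatic. Condition (A3) then follows from coercivity relative
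to the linearized dynamics, the weaker hypothesis whose treatment was left open
there.

A {\em mesh} $\T$ is a partition of $\Omega$ into intervals $J_k$, each carrying
an integer $N_k\ge1$. Its size and resolution are
\[
\#\T=\sum_kN_k,\qquad\Delta(\T)=\max_k|J_k|/N_k .
\]
We place $N_k$ Gauss points in $J_k$ and number all the points $\tau_i$ and
weights $\omega_i$ from 1 to $\#\T$. Let $\C{P}(\T)$ be the functions that are
polynomials of degree less than $N_k$ on each $J_k$, and let $\C{X}(\T)$ be the
continuous functions with derivative in $\C{P}(\T)$. Let $I_\T$ be interpolation
into $\C{P}(\T)$ at the $\tau_i$. The discrete problem is
\begin{equation}\label{D}
\begin{array}{cl}
\mbox{minimize}& C(x_\partial)\\
\mbox{subject to}& \dot x(\tau_i)=f(x(\tau_i),u_i),\quad g(x(\tau_i),u_i)\le0,
\quad1\le i\le\#\T,\\
& b(x_\partial)=0,\quad x\in\C{X}(\T).
\end{array}
\end{equation}

For $z$ near $z^*(t)$, the finite-dimensional system (\ref{point}) has a unique
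solution $(u,\mu)=\kappa(t,z)$ near $(u^*(t),\mu^*(t))$; see
Lemma~\ref{select}. The argument $t$ only serves to select the branch. For
example, $\kappa$ is given by a projection when the control has box constraints
and the Hamiltonian is $|u|^2/2$ plus a term affine in $u$. Define
\[
F(t,z)=(f,\,-\nabla_xH)\quad\mbox{evaluated at $z$ and $(u,\mu)=\kappa(t,z)$}.
\]
For a function $z$, we write $F(z)$ for $t\mapsto F(t,z(t))$. Thus
$\dot z^*=F(z^*)$. By Proposition~\ref{equiv}, the first-order conditions for
(\ref{D}) near the continuous solution are
\begin{equation}\label{DBVP}
\dot z=I_\T F(z),\qquad G(y)=0,\qquad z\in\C{X}(\T).
\end{equation}
Given a solution $y_\T=(z_\T,\nu_\T)$, put
$(u_\T,\mu_\T)(t)=\kappa(t,z_\T(t))$. At the Gauss points these are the discrete
controls and multipliers. Let $\|\cdot\|$ be the $L^2$ norm and
$\|y\|_1=\|z\|_{H^1}+|\nu|$. The error and its computable estimator are
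\[
E(\T)=\|y_\T-y^*\|_1,\qquad\eta(\T)=\|\dot z_\T-F(z_\T)\|.
\]
The errors in interpolation and in best approximation of a function $\phi$ are
\[
\rho_\T(\phi)=\|\phi-I_\T\phi\|,\qquad\sigma_\T(\phi)=\min_{p\in\C{P}(\T)}\|\phi-p\|.
\]
Our first result concerns a fixed mesh.

\begin{theorem}\label{fixed}
If {\rm (A1)--(A3)} hold, there are positive constants $\delta_0$, $r_0$, and
$c_0$ with the following property. For every mesh with $\Delta(\T)\le\delta_0$,
the system $(\ref{DBVP})$ has exactly one solution with
$\|y_\T-y^*\|_1\le r_0$, and $x_\T$ and the $u_\T(\tau_i)$ form a strict local
minimizer of $(\ref{D})$. Each of the three numbers
\[
E(\T),\qquad\eta(\T),\qquad\rho_\T(\dot z^*)
\]
is at most $c_0$ times each of the others. The sup-norm errors in $x_\T$,
$u_\T$, $\lambda_\T$, and $\mu_\T$ on $\Omega$ are at most $c_0E(\T)$.
\end{theorem}

The adaptive method uses two operations on meshes. The routine
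{\sc mesh}$(\phi,\epsilon,\delta)$ of Section~\ref{design} is a dynamic
programming recursion. It returns a mesh of nearly minimal size, with resolution
at most $\delta$, on which a known function $\phi$ can be approximated to about
the tolerance $\epsilon$. For $s\in[1/3,2/3]$, the mesh $\Sm[s]$ is obtained from
$\Sm$ by cutting every interval $J_k$ at the fraction $s$ of its length and giving
$N_k$ points to both parts. ``Solving'' on a mesh means computing the local
solution of Theorem~\ref{fixed}. We write $z_j$, $E_j$, and $\eta_j$ for the
quantities belonging to $\T_j$.

\smallskip
{\bf Algorithm.}
Choose $\theta,\delta>0$ and solve on any mesh $\T_0$ with
$\Delta(\T_0)\le\delta$. For $j=0,1,\ldots$, as long as $\eta_j>0$:
\begin{itemize}
\item[1.] Set $\Sm_j=\mbox{\sc mesh}(F(z_j),\theta\eta_j,\delta)$.
\item[2.] Draw $s$ uniformly from $[1/3,2/3]$ and solve on $\Sm_j[s]$.
\item[3.] If $\eta(\Sm_j[s])\le\eta_j/2$, accept $\T_{j+1}=\Sm_j[s]$.
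Otherwise repeat step 2 with an independent draw.
\end{itemize}
\smallskip

The benchmark for the algorithm is
\[
\sigma_M=\inf\{\sigma_\T(\dot z^*):\#\T\le M\},
\]
where the mesh points and the degrees are all free. If $\#\T\le M$, then every
function in $\C{X}(\T)$, however it is computed, has $H^1$ distance at least
$\sigma_M$ from $z^*$. The main result is the following.

\begin{theorem}\label{main}
Suppose that {\rm (A1)--(A3)} hold. For each $\theta\in(0,1/(104c_0)]$ there is
$\delta_1>0$ such that, when $0<\delta\le\delta_1$, the algorithm is well defined
and has these properties.
\begin{itemize}
\item[{\rm (a)}] Each draw is accepted with probability at least $3/4$, and
$E_j\le c_02^{-j}\eta_0$.
\item[{\rm (b)}] For all $j\ge1$, and whatever the outcome of the draws,
\begin{equation}\label{instance}
E_j\le\frac{c_0}{\theta}\,\sigma_M\quad\mbox{for every integer }
1\le M<\frac{\#\T_j}{4}-\frac2\delta .
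\end{equation}
\end{itemize}
\end{theorem}

Thus even an optimal mesh, designed from the exact solution and having about a
quarter as many points, could improve the error by at most a fixed factor.
Explicit rates follow from the smoothness of the data alone.

\begin{theorem}\label{rates}
In the setting of Theorem~{\rm\ref{main}}, the following bounds hold for $j\ge1$,
with constants independent of $j$ and of the draws.
\begin{itemize}
\item[{\rm (a)}] If $f$ and $g$ are real analytic near the optimal trajectory,
then for some $\beta>0$,
\[
E_j\le c\,\exp(-\beta\,\#\T_j).
\]
As $\epsilon\to0$, the tolerance $\eta_j\le\epsilon$ is reached after an expected
number $O(\log(1/\epsilon))$ of nonlinear programs, each having
$O(\log(1/\epsilon))$ variables.
\item[{\rm (b)}] If $f$ and $g$ are $C^{k+1}$ near the optimal trajectory for
some $k\ge1$, then $E_j\le c\,(\#\T_j)^{-k}$.
\end{itemize}
\end{theorem}

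These are the rates that the same smoothness of the data gives for a problem
without inequality constraints. They hold when junctions are tangential and when
a constraint is active with zero multiplier along an arc. In case (b), there may
be infinitely many junctions.

Section~\ref{abstract} reduces both optimality systems to a boundary value
problem with a Lipschitz vector field. Section~\ref{interp} treats interpolation,
including the averaging inequality. Sections~\ref{inverse} and \ref{stab}
establish stability and Theorem~\ref{fixed}. Section~\ref{design} constructs
{\sc mesh}, and Section~\ref{adapt} proves Theorems~\ref{main} and \ref{rates}.
An example is given in Section~\ref{example}. The Appendix contains the bounds
for $\sigma_M$.

{\bf Notation.}
The Euclidean norm, and also the length of an interval, is written $|\cdot|$.
The sup-norm on $\Omega$ is $\|\cdot\|_\infty$, and $\rightharpoonup$ denotes weak
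convergence. Function spaces are vector valued as the context requires. The rows
of $\nabla_xg$, $\nabla_ug$, and $\nabla b$ are the gradients of the components.
The letter $c$ stands for constants that never depend on the mesh.
Assumptions (A1)--(A3) hold from now on.

\section{Abstract setting}\label{abstract}
Let $\Sigma(t)$ be the family of index sets $\alpha$ with
$\C{A}_+(t)\subset\alpha\subset\C{A}(t)$. For $\alpha\in\Sigma(t)$ and
$e=(\xi,\pi)\in\R^{2n}$, consider the linear equations in $(v,\zeta)$
\begin{equation}\label{linpoint}
\begin{array}{c}
\nabla_{ux}H\,\xi+\nabla_{uu}H\,v+B\tr\pi+\nabla_ug\tr\zeta=0,\\[2pt]
(\nabla_xg\,\xi+\nabla_ug\,v)_l=0\quad(l\in\alpha),\qquad\zeta_l=0\quad(l\notin\alpha).
\end{array}
\end{equation}
By (A1), the gradients $\nabla_ug_l$, $l\in\alpha$, are independent, and by (A3),
$\nabla_{uu}H$ is positive definite on their orthogonal complement. Hence
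(\ref{linpoint}) has a unique solution $(v_\alpha,\zeta_\alpha)$. Define the
matrix $D_\alpha(t)$ by
\begin{equation}\label{Dalpha}
D_\alpha(t)e=\left(A\xi+Bv_\alpha,\;
-\nabla_{xx}H\,\xi-\nabla_{xu}H\,v_\alpha-A\tr\pi-\nabla_xg\tr\zeta_\alpha\right).
\end{equation}
The condition $\alpha\in\Sigma(t)$ says that $g_l=0$ for $l\in\alpha$ and
$\mu^*_l=0$ for $l\notin\alpha$, so it holds on a compact set of times. On this
set, $D_\alpha(t)$ and the map $e\mapsto(v_\alpha,\zeta_\alpha)$ are continuous in
$t$, and therefore bounded.

\begin{lemma}\label{select}
There are $r,r',L>0$ such that, for $t\in\Omega$ and $|z-z^*(t)|<r$, the system
$(\ref{point})$ has exactly one solution $\kappa(t,z)$ within distance $r'$ of
$(u^*(t),\mu^*(t))$. The maps $\kappa$ and $F$ are $L$-Lipschitz in $z$ and
locally independent of $t$. For each $t_0\in\Omega$, there are $C^1$ maps
$F_\alpha$, $\alpha\in\Sigma(t_0)$, such that
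\[
F(t,z)\in\{F_\alpha(z):\alpha\in\Sigma(t_0)\}\quad\mbox{for $(t,z)$ near }(t_0,z^*(t_0)),
\]
$F_\alpha(z^*(t_0))=\dot z^*(t_0)$, and $\nabla F_\alpha(z^*(t_0))=D_\alpha(t_0)$.
They are $C^k$ if $f$ and $g$ are $C^{k+1}$, and analytic if $f$ and $g$ are
analytic.
\end{lemma}

\begin{proof}
The system (\ref{point}) is the Karush--Kuhn--Tucker (KKT) system for minimizing
$\lambda\tr f(x,\cdot)$ subject to $g(x,\cdot)\le0$, with parameter $z$.
Robinson's theorem \cite{Robinson} states that linear independence and the strong
second-order condition at a KKT pair imply that, for nearby parameters, there is
a locally unique KKT pair, which is Lipschitz in the parameter. By (A1) and (A3),
it applies at every $t_0$.

By compactness, finitely many relatively open intervals cover $\Omega$ with the
following property, for a common $r'$. Each interval is associated with one of
Robinson's neighborhoods, and for $t$ in the interval, that neighborhood contains
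the product of the $r'$-balls about $z^*(t)$ and $(u^*(t),\mu^*(t))$. The local
solution map sends $z^*(t)$ to $(u^*(t),\mu^*(t))$. Taking $r$ small compared with
$r'$ gives the assertions about uniqueness, Lipschitz continuity, and local
independence of $t$.

For $(t,z)$ near $(t_0,z^*(t_0))$, continuity shows that the set $\alpha$ of
constraints active at $\kappa(t,z)$ lies in $\Sigma(t_0)$. Hence $\kappa(t,z)$
solves
\[
\nabla_uH=0,\qquad g_l=0\quad(l\in\alpha),\qquad\mu_l=0\quad(l\notin\alpha).
\]
For every $\alpha\in\Sigma(t_0)$, these equations hold at the optimal solution at
time $t_0$, and their linearization is (\ref{linpoint}). The implicit function
theorem gives a locally unique solution $\kappa_\alpha(z)$ of the stated
smoothness. Substituting it into $(f,-\nabla_xH)$ defines $F_\alpha$.
\end{proof}

In particular, $\dot z^*$ is Lipschitz, and $F(z)$ is continuous when $z$ is
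continuous and close to $z^*$. Define the compact convex set
\[
\C{K}(t,e)=\mbox{convex hull of }\{D_\alpha(t)e:\alpha\in\Sigma(t)\}.
\]
We need two standard properties of continuous selections
\cite{Hager79,Scholtes}.

\begin{lemma}\label{quotient}
Suppose that $t_j\to t$, that $w_j$ and $w_j'$ tend to $z^*(t)$ in $\R^{2n}$, and
that $(w_j-w_j')/\epsilon_j\to e$ with $\epsilon_j>0$. Let
$d_j=[F(t_j,w_j)-F(t_j,w_j')]/\epsilon_j$.
\begin{itemize}
\item[{\rm (a)}] The distance from $d_j$ to $\C{K}(t,e)$ tends to zero.
\item[{\rm (b)}] If $t_j=t$, $w_j'=z^*(t)$, and $\epsilon_j\to0$, then $d_j$
converges.
\end{itemize}
\end{lemma}

\begin{proof}
Two Lipschitz functions of one variable have the same derivative almost
everywhere on the set where they agree. So for large $j$, the derivative of
$F(t_j,\cdot)$ along the segment from $w_j'$ to $w_j$ is almost everywhere one of
the vectors $\nabla F_\alpha(\cdot)(w_j-w_j')$. Integration and the continuity of
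$\nabla F_\alpha$ give (a).

For (b), the quotient $[F(t,z^*(t)+\epsilon e)-F(t,z^*(t))]/\epsilon$ is
continuous for small $\epsilon>0$, and its distance from the finite set
$\{D_\alpha(t)e\}$ tends to zero. It therefore has a limit as
$\epsilon\downarrow0$. Since $F$ is Lipschitz, $d_j$ has the same limit.
\end{proof}

The next statement is the costate transformation of \cite{Benson,Garg,HLMRW},
written for a general mesh. The Lagrangian of (\ref{D}) is
\[
\ell(x_\partial,\nu)+\sum_i\omega_i\left[H(x(\tau_i),u_i,\Lambda_i,\mu_i)
-\Lambda_i\tr\dot x(\tau_i)\right].
\]

\begin{proposition}\label{equiv}
The KKT conditions for $(\ref{D})$ hold if and only if there is
$\lambda\in\C{X}(\T)$ with $\lambda(\tau_i)=\Lambda_i$ such that $(\ref{bc})$
holds and $(\ref{ode})$--$(\ref{point})$ hold at each $\tau_i$. Near the
continuous solution, they are equivalent to $(\ref{DBVP})$ with
$(u_i,\mu_i)=\kappa(\tau_i,z(\tau_i))$.
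\end{proposition}

\begin{proof}
Only stationarity in $x$ needs discussion. Write $\nabla\ell=(\ell_-,\ell_+)$ and
define $\lambda\in\C{X}(\T)$ by $\lambda(1)=\ell_+$ and
$\dot\lambda(\tau_i)=-\nabla_xH(x(\tau_i),u_i,\Lambda_i,\mu_i)$. For
$\xi\in\C{X}(\T)$, Gauss quadrature is exact for $\dot\lambda\tr\xi$ and
$\lambda\tr\dot\xi$. After integration by parts, the derivative of the Lagrangian
in the direction $\xi$ is
\[
(\ell_-+\lambda(-1))\tr\xi(-1)+\sum_i\omega_i(\lambda(\tau_i)-\Lambda_i)\tr\dot\xi(\tau_i).
\]
The values $\xi(-1)$ and $\dot\xi(\tau_i)$ are free coordinates on $\C{X}(\T)$.
Hence stationarity means that $\lambda(-1)=-\ell_-$ and
$\lambda(\tau_i)=\Lambda_i$. The last assertion follows from Lemma~\ref{select}.
\end{proof}

\section{Interpolation error}\label{interp}
Let $\hat\tau_i=\sin^2(\vartheta_i/2)$ and $\hat\omega_i$, $1\le i\le N$, be the
Gauss points and weights on $[0,1]$, with $\vartheta_i$ increasing in $(0,\pi)$.
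Put $\vartheta_0=0$, $\vartheta_{N+1}=\pi$, and
$W_i=\hat\omega_1+\cdots+\hat\omega_i$, with $W_0=0$. The inequalities of Bruns
and of Chebyshev, Markov, and Stieltjes \cite[Thms.~6.21.2 and 3.41.1]{Szego} are
\[
\frac{(i-1/2)\pi}{N+1/2}\le\vartheta_i\le\frac{i\pi}{N+1/2},\qquad
W_{i-1}<\hat\tau_i<W_i,\qquad1\le i\le N.
\]
They give
$\hat\omega_i\le\hat\tau_{i+1}-\hat\tau_{i-1}\le(\vartheta_{i+1}-\vartheta_{i-1})/2\le4/N$.
They also give $\vartheta_{i+1}\le4\vartheta_i$, and hence
$W_i\le\hat\tau_{i+1}\le16\hat\tau_i$ by the concavity of the sine. Consequently,
\begin{equation}\label{mass}
\sum_{\hat\tau_i\le a}\hat\omega_i\le16a\qquad\mbox{for all }a>0.
\end{equation}

On a mesh $\T$, the images of the intervals $[W_{i-1},W_i]$ divide $\Omega$ into
{\em cells}. The $i$th cell contains $\tau_i$ and has length
$\omega_i\le4\Delta(\T)$. For nodal values $V=(V_i)$, let $\bar V$ be the step
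function equal to $V_i$ on the $i$th cell. By the exactness of Gauss quadrature,
\begin{equation}\label{isometry}
\int_\Omega(I_\T V)\tr I_\T V'\,dt=\sum_i\omega_iV_i\tr V_i'=\int_\Omega\bar V\tr\bar V'\,dt
\end{equation}
for any two sets of nodal values $V$ and $V'$. In particular,
$\|I_\T\phi\|\le\sqrt2\,\|\phi\|_\infty$, the bound of Erd\H{o}s and Tur\'an
\cite{ET}.

\begin{lemma}\label{consistent}
\begin{itemize}
\item[{\rm (a)}] If $\phi$ is Lipschitz, then
$\rho_\T(\phi)\le c\,\Delta(\T)\|\dot\phi\|_\infty$.
\item[{\rm (b)}] If $\phi\in L^2$, then $\sigma_\T(\phi)\to0$ as
$\Delta(\T)\to0$.
\item[{\rm (c)}] If $\Delta(\T_j)\to0$ and $V^j$ are nodal values on $\T_j$ with
$\|\bar V^j\|$ bounded, then $I_{\T_j}V^j-\bar V^j\rightharpoonup0$ in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Jackson's theorem \cite{DL} gives $p\in\C{P}(\T)$ with
$\|\phi-p\|_\infty\le c\Delta(\T)\|\dot\phi\|_\infty$. Since
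$\phi-I_\T\phi=(\phi-p)-I_\T(\phi-p)$, this proves (a), and (b) follows by
density. For (c), it suffices to test against a Lipschitz $\phi$. Apply
(\ref{isometry}) to $V^j$ and the nodal values of $\phi$, and note that both
$I_{\T_j}\phi$ and $\bar\phi$ converge to $\phi$ in $L^2$.
\end{proof}

Interpolation is not bounded in $L^2$, so $\rho_\T$ cannot be bounded by
$\sigma_\T$. The next lemma shows that such a bound holds on average after one
cut, uniformly in the degrees. It is analogous to averaging over shifted grids in
trigonometric interpolation \cite[Ch.~X]{Zygmund}.

\begin{lemma}\label{average}
For every mesh $\Sm$ and every continuous $\phi$,
\[
\left(3\int_{1/3}^{2/3}\rho_{\Sm[s]}(\phi)^2\,ds\right)^{1/2}\le13\,\sigma_\Sm(\phi).
\]
\end{lemma}

\begin{proof}
Let $p\in\C{P}(\Sm)$ be the best approximation to $\phi$ and put
$\psi=|\phi-p|^2$. Scale one interval of $\Sm$ to $[0,1]$. By (\ref{isometry}),
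the part $[0,s]$ contributes $\sum_is\hat\omega_i\psi(s\hat\tau_i)$ to
$\|I_{\Sm[s]}(\phi-p)\|^2$. The substitution $a=s\hat\tau_i$ gives
\[
3\int_{1/3}^{2/3}\sum_is\hat\omega_i\psi(s\hat\tau_i)\,ds\le
2\int_0^1\psi(a)\sum_{3a/2\le\hat\tau_i\le3a}\frac{\hat\omega_i}{\hat\tau_i}\;da
\le64\int_0^1\psi(a)\,da,
\]
since by (\ref{mass}) the inner sum is at most $(2/(3a))\cdot48a=32$. By
symmetry, the same bound holds for the part $[s,1]$. Summing over the intervals,
we find that the mean of $\|I_{\Sm[s]}(\phi-p)\|^2$ is at most
$128\,\sigma_\Sm(\phi)^2$. Finally,
$\rho_{\Sm[s]}(\phi)\le\|\phi-p\|+\|I_{\Sm[s]}(\phi-p)\|$ and
$1+\sqrt{128}<13$.
\end{proof}

\section{Invertibility of the linearized problem}\label{inverse}
Since $F$ is not differentiable, the linearized problem is a differential
inclusion. The next lemma plays the role of the nonsingularity hypothesis in
Clarke's inverse function theorem \cite{Clarke}.

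\begin{lemma}\label{kernel}
Suppose that $e=(\xi,\pi)\in H^1$ and $\nu\in\R^{n_b}$ satisfy
$\dot e(t)\in\C{K}(t,e(t))$ almost everywhere and
\begin{equation}\label{linbc}
(-\pi(-1),\pi(1))=\nabla^2\ell\,\xi_\partial+\nabla b\tr\nu,\qquad\nabla b\,\xi_\partial=0.
\end{equation}
Then $e=0$ and $\nu=0$.
\end{lemma}

\begin{proof}
By Filippov's measurable selection lemma \cite[Thm.~8.2.10]{AF},
$\dot e=\sum_\alpha\beta_\alpha D_\alpha e$ for measurable weights
$\beta_\alpha(t)\ge0$ that sum to one and vanish for $\alpha\notin\Sigma(t)$. Let
$(v_\alpha,\zeta_\alpha)(t)$ solve (\ref{linpoint}) for $e(t)$, and set
$v=\sum\beta_\alpha v_\alpha$ and $\zeta=\sum\beta_\alpha\zeta_\alpha$. These
functions are bounded. Every $\alpha\in\Sigma(t)$ contains $\C{A}_+(t)$. Hence
$(\xi,v)\in\C{V}(\C{A}_+)$, and $v_\alpha-v$ is orthogonal to $\nabla_ug_l$ for
$l\in\C{A}_+(t)$.

Take the inner product of (\ref{Dalpha}) with $(\pi,\xi)$. Eliminate
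$\pi\tr Bv_\alpha$ using the first equation of (\ref{linpoint}), and use
$\zeta_\alpha\tr(\nabla_xg\,\xi+\nabla_ug\,v_\alpha)=0$. The result is
$-Q_t(\xi,v_\alpha)$. Therefore
\[
-\frac{d}{dt}(\pi\tr\xi)=\sum_\alpha\beta_\alpha Q_t(\xi,v_\alpha)
=Q_t(\xi,v)+\sum_\alpha\beta_\alpha(v_\alpha-v)\tr\nabla_{uu}H\,(v_\alpha-v)\ge Q_t(\xi,v),
\]
where the inequality is due to (A3). By (\ref{linbc}), the change in $\pi\tr\xi$
over $\Omega$ is $\xi_\partial\tr\nabla^2\ell\,\xi_\partial$. Integration gives
$\C{Q}(\xi,v)\le0$, so $(\xi,v)=0$ by (A3).

Averaging (\ref{linpoint}) and (\ref{Dalpha}) with the weights $\beta_\alpha$ now
yields
\[
B\tr\pi+\nabla_ug\tr\zeta=0,\qquad\dot\pi=-A\tr\pi-\nabla_xg\tr\zeta,\qquad
\zeta_l(t)=0\quad(l\notin\C{A}(t)).
\]
For any $(\xi',v')\in\C{V}(\C{A})$, it follows that
\[
\frac{d}{dt}(\pi\tr\xi')=-\zeta\tr(\nabla_xg\,\xi'+\nabla_ug\,v')=0.
\]
Then (\ref{linbc}) gives $\nu\tr\nabla b\,\xi'_\partial=0$, and $\nu=0$ by (A2).
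Hence $e(1)=0$. Since $|\dot e|\le c|e|$, Gronwall's inequality shows that $e=0$.
\end{proof}

\section{Uniform stability and convergence on a fixed mesh}\label{stab}
Let $I$ be either $I_\T$ or the identity. For $y\in H^1\times\R^{n_b}$ near $y^*$,
define
\[
\C{R}_I(y)=(\dot z-IF(z),\;G(y))\in L^2\times\R^{2n+n_b}.
\]
We measure $\C{R}_I(y)$ by the sum of the norms of its two components. By
(\ref{isometry}) and Lemma~\ref{select}, $\C{R}_I$ is Lipschitz near $y^*$, with a
constant independent of $I$.

\begin{lemma}\label{stable}
There are $\gamma,r_0,\delta_0>0$ such that
\[
\|y-y'\|_1\le\gamma\,\|\C{R}_I(y)-\C{R}_I(y')\|
\]
whenever $y$ and $y'$ lie within $r_0$ of $y^*$ in $\|\cdot\|_1$, and $I$ is the
identity or $I=I_\T$ with $\Delta(\T)\le\delta_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $y_j\ne y_j'$ tending to $y^*$, and operators $I_j$,
such that
\[
\|\C{R}_{I_j}(y_j)-\C{R}_{I_j}(y_j')\|/\epsilon_j\to0,\qquad
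\epsilon_j:=\|y_j-y_j'\|_1 .
\]
Each $I_j$ is the identity or is interpolation on a mesh of resolution at most
$1/j$. Put
\[
(e_j,\hat\nu_j)=(y_j-y_j')/\epsilon_j,\qquad d_j=[F(z_j)-F(z_j')]/\epsilon_j .
\]
Then $|d_j|\le L|e_j|$ and $\|\dot e_j-I_jd_j\|\to0$. Along a subsequence, $e_j$
converges to some $e$ uniformly and weakly in $H^1$, and $\hat\nu_j\to\nu$. Since
$G$ is a $C^1$ function of $(z(\pm1),\nu)$, the limit satisfies (\ref{linbc}).

Let $\bar d_j$ be the step function formed from the nodal values of $d_j$, with
$\bar d_j=d_j$ when $I_j$ is the identity. By Lemma~\ref{consistent}(c),
$\bar d_j\rightharpoonup\dot e$. For fixed $t$, we have $\bar d_j(t)=d_j(t_j)$ with
$|t_j-t|\le4/j$. So by Lemma~\ref{quotient}(a), the distance from $\bar d_j(t)$ to
$\C{K}(t,e(t))$ tends to zero. By Mazur's lemma, convex combinations of tails of
the sequence $\bar d_j$ converge to $\dot e$ almost everywhere. As $\C{K}(t,e(t))$
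is closed and convex, it contains $\dot e(t)$ for almost every $t$.

Lemma~\ref{kernel} gives $e=0$ and $\nu=0$. But then
$\|I_jd_j\|\le\sqrt2L\|e_j\|_\infty\to0$, so $\|\dot e_j\|\to0$. This contradicts
$\|(e_j,\hat\nu_j)\|_1=1$.
\end{proof}

We now prove Theorem~\ref{fixed}, decreasing $\delta_0$ as needed. Abbreviate
$\C{R}=\C{R}_{I_\T}$ and $\rho=\rho_\T(\dot z^*)$. Note that
$\|\C{R}(y^*)\|=\rho\le c\Delta(\T)$ by Lemma~\ref{consistent}(a).

{\em Existence and uniqueness.}
Let $\hat z\in\C{X}(\T)$ have initial value $z^*(-1)$ and derivative
$I_\T\dot z^*$, and let $\hat y=(\hat z,\nu^*)$. Both $\|\hat y-y^*\|_1$ and
$\|\C{R}(\hat y)\|$ are at most $c\rho$. The map $\C{R}$ sends
$\C{X}(\T)\times\R^{n_b}$ into $\C{P}(\T)\times\R^{2n+n_b}$, and both spaces have
dimension $2n(\#\T+1)+n_b$.

For small $\delta_0$, Lemma~\ref{stable} applies on the closed ball of radius
$r_0/2$ about $\hat y$ in the first space. Thus $\C{R}$ is injective there, and the
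image of the boundary has distance at least $r_0/(2\gamma)$ from $\C{R}(\hat y)$.
By invariance of domain, the image of the interior is open. By connectedness, it
contains the open ball of radius $r_0/(2\gamma)$ about $\C{R}(\hat y)$. That ball
contains zero when $\delta_0$ is small, which gives $y_\T$. Uniqueness follows
from Lemma~\ref{stable}.

{\em Error bounds.}
Apply Lemma~\ref{stable} to $y_\T$ and $y^*$. The choice $I=I_\T$ gives
$E(\T)\le\gamma\rho$, and the identity gives $E(\T)\le\gamma\eta(\T)$. Conversely,
\begin{eqnarray*}
\eta(\T)&\le&\|\dot z_\T-\dot z^*\|+\|F(z^*)-F(z_\T)\|\le cE(\T),\\
\rho&\le&\|\dot z^*-\dot z_\T\|+\|I_\T(F(z_\T)-F(z^*))\|\le cE(\T).
\end{eqnarray*}
The sup-norm bounds follow from the embedding of $H^1$ in $C^0$ and the Lipschitz
continuity of $\kappa$. We also record that
\begin{equation}\label{apriori}
E(\T)\le c\,\Delta(\T).
\end{equation}

{\em Local optimality.}
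Consider directions $(\xi,V)$, with $\xi\in\C{X}(\T)$ and $V_i\in\R^m$, that
satisfy the linearized equality constraints of (\ref{D}) and
\begin{equation}\label{critical}
\mu_{il}\,(\nabla_xg\,\xi(\tau_i)+\nabla_ug\,V_i)_l=0\qquad\mbox{for all $i$ and $l$},
\end{equation}
with derivatives taken at the discrete solution. These directions include the
critical cone. By the second-order sufficient condition \cite[Thm.~12.6]{NW}, it
is enough to show that the Hessian of the Lagrangian is positive in each such
nonzero direction.

If this fails for every $\delta_0$, there are meshes with $\Delta(\T_j)\to0$ and
directions $(\xi_j,V^j)$ with $\|\xi_j\|_\infty^2+\|\bar V^j\|^2=1$ in which the
Hessian is nonpositive. By (\ref{apriori}), the step functions formed from the
discrete Jacobians, Hessians, and multipliers converge uniformly to their
continuous counterparts. The linearized dynamics and (\ref{isometry}) bound
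$\|\dot\xi_j\|$. Along a subsequence, $\xi_j\to\xi$ uniformly and weakly in $H^1$,
and $\bar V^j\rightharpoonup v$. Lemma~\ref{consistent}(c) and (\ref{critical})
show that $(\xi,v)\in\C{V}(\C{A}_+)$. Also $\nabla b\,\xi_\partial=0$.

For each $t$, (A3) implies that
\[
R(t)=\nabla_{uu}H+K\sum_l\mu_l^*(t)\,\nabla_ug_l\,\nabla_ug_l\tr
\]
is positive definite when $K$ is large. This matrix is continuous in $t$ and
increasing in $K$, so one $K$ makes it uniformly positive definite on $\Omega$.
Add to the discrete Hessian the term
\[
K\sum_{i,l}\omega_i\mu_{il}\,(\nabla_xg\,\xi_j(\tau_i)+\nabla_ug\,V^j_i)_l^2,
\]
which vanishes by (\ref{critical}). Write the sums as integrals of step functions
and expand about $(\xi,v)$. The cross terms tend to zero by weak convergence, and
we obtain
\[
0\ge\C{Q}(\xi,v)+\int_\Omega(\bar V^j-v)\tr R\,(\bar V^j-v)\,dt+o(1).
\]
By (A3), $(\xi,v)=0$ and $\|\bar V^j\|\to0$, contrary to the normalization. This
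completes the proof of Theorem~\ref{fixed}.

\section{Construction of a near-best mesh}\label{design}
We define {\sc mesh}$(\phi,\epsilon,\delta)$ for $\phi\in L^2$ and
$\epsilon,\delta>0$. The use of dynamic programming to place knots goes back to
Bellman \cite{Bellman}. Given an integer $K\ge1$, call an interval $J$ with $N$
points {\em acceptable} if
\[
|J|\le\delta N\quad\mbox{and}\quad
\min_{\deg p<N}\int_J|\phi-p|^2\,dt\le\frac{\epsilon^2N}{K}.
\]
The minimum is continuous in the endpoints of $J$ and increases with $J$. Let
$\Gamma(a,N)$ be the largest $a'\in[a,1]$ for which $[a,a']$ with $N$ points is
acceptable. Evaluating $\Gamma$ is a monotone root-finding problem in one
variable. Since subintervals of acceptable intervals are acceptable,
$\Gamma(\cdot,N)$ is nondecreasing. Compute
\[
a_0=-1,\qquad a_l=\max_{1\le N\le l}\Gamma(a_{l-N},N),\quad1\le l\le2K.
\]
The routine tries $K=1,2,\ldots$ until $a_{2K}=1$. It then traces back the
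maximizers, discards intervals of length zero, and returns the resulting mesh.

\begin{lemma}\label{mesh}
The routine terminates. Its output $\Sm$ satisfies $\Delta(\Sm)\le\delta$ and
$\sigma_\Sm(\phi)\le\sqrt2\,\epsilon$. If $\Sm'$ is any mesh with
$\Delta(\Sm')\le\delta$ and $\sigma_{\Sm'}(\phi)\le\epsilon$, then
$\#\Sm\le2\,\#\Sm'$, and the routine evaluates $\Gamma$ at most $c(\#\Sm')^3$
times.
\end{lemma}

\begin{proof}
The output consists of acceptable intervals with at most $2K$ points in all. This
gives the bounds for $\Delta(\Sm)$ and $\sigma_\Sm(\phi)$.

The sequence $a_l$ is nondecreasing. Induction and the monotonicity of $\Gamma$
show that $a_l\ge t$ whenever $[-1,t]$ can be partitioned into acceptable
intervals with $l$ points in all.

A mesh $\Sm'$ as in the statement exists by Lemma~\ref{consistent}(b). Take
$K=\#\Sm'$, let $p\in\C{P}(\Sm')$ be the best approximation to $\phi$, and let
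$\epsilon_k^2$ be the integral of $|\phi-p|^2$ over the $k$th interval of $\Sm'$.
Cut that interval into
$1+\lfloor K\epsilon_k^2/(\epsilon^2N_k)\rfloor$ pieces on which the integrals of
$|\phi-p|^2$ are equal, and give each piece $N_k$ points. All the pieces are
acceptable, and the total number of points is at most
\[
\sum_k\left(N_k+K\epsilon_k^2/\epsilon^2\right)\le2K.
\]
Hence $a_{2K}=1$, and the routine stops with $K\le\#\Sm'$. Each trial value of $K$
requires $O(K^2)$ evaluations of $\Gamma$.
\end{proof}

\section{Convergence and optimality of the adaptive method}\label{adapt}
The algorithm designs a mesh for $F(z_j)$, while Theorem~\ref{fixed} calls for a
mesh adapted to $\dot z^*=F(z^*)$. The difference between these two functions can
be as large as the current error, so a Lipschitz bound gives no error reduction.
However, all but a small fraction of the difference is captured by every mesh of
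small resolution, wherever its points lie.

\begin{lemma}\label{gain}
For every $\epsilon>0$, there are $\delta_2,r_2>0$ such that
\[
\sigma_\Sm(F(z)-\dot z^*)\le\epsilon\,\|z-z^*\|_{H^1}
\]
whenever $\Delta(\Sm)\le\delta_2$ and $\|z-z^*\|_{H^1}\le r_2$.
\end{lemma}

\begin{proof}
Otherwise, there are meshes with $\Delta(\Sm_j)\to0$ and functions $w_j$ with
$0<\epsilon_j=\|w_j-z^*\|_{H^1}\to0$ such that
\[
\sigma_{\Sm_j}(d_j)>\epsilon,\qquad d_j=[F(w_j)-F(z^*)]/\epsilon_j .
\]
Along a subsequence, $(w_j-z^*)/\epsilon_j$ converges uniformly. By
Lemma~\ref{quotient}(b), $d_j(t)$ has a limit $d(t)$ for every $t$. The $d_j$ are
uniformly bounded, so $\|d_j-d\|\to0$. Lemma~\ref{consistent}(b) then gives
$\sigma_{\Sm_j}(d_j)\le\|d_j-d\|+\sigma_{\Sm_j}(d)\to0$, a contradiction.
\end{proof}

{\em Proof of Theorem~{\rm\ref{main}}.}
Apply Lemma~\ref{gain} with $\epsilon=\theta/(2c_0)$. By (\ref{apriori}), we can
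choose $\delta_1\le\min\{\delta_0,\delta_2\}$ so that $E(\T)\le r_2$ whenever
$\Delta(\T)\le\delta_1$. Every mesh used by the algorithm, accepted or not, has
resolution at most $\delta$. Hence Theorem~\ref{fixed} applies to all of them.
Since $\sigma_\Sm$ is a seminorm and $E_j\le c_0\eta_j$,
\begin{equation}\label{transfer}
|\sigma_\Sm(F(z_j))-\sigma_\Sm(\dot z^*)|\le\theta\eta_j/2\qquad
\mbox{for every $\Sm$ with }\Delta(\Sm)\le\delta .
\end{equation}

(a) Lemma~\ref{mesh} and (\ref{transfer}) give
$\sigma_{\Sm_j}(\dot z^*)\le(\sqrt2+1/2)\theta\eta_j\le2\theta\eta_j$. By
Lemma~\ref{average} and Chebyshev's inequality, with probability at least $3/4$,
\begin{equation}\label{good}
\rho_{\Sm_j[s]}(\dot z^*)<52\,\theta\eta_j .
\end{equation}
For these $s$, Theorem~\ref{fixed} yields
$\eta(\Sm_j[s])\le52c_0\theta\eta_j\le\eta_j/2$, and the draw is accepted. The
acceptance test gives $E_j\le c_0\eta_j\le c_02^{-j}\eta_0$.

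(b) Suppose that $\sigma_M<\theta\eta_j/2$. Choose a mesh with at most $M$ points
on which the best approximation error for $\dot z^*$ is less than
$\theta\eta_j/2$. Replace each $N_k$ by $\max\{N_k,\lceil|J_k|/\delta\rceil\}$.
This adds at most $|J_k|/\delta$ points to $J_k$ and does not increase the best
approximation error. The new mesh $\Sm'$ has $\Delta(\Sm')\le\delta$ and
$\#\Sm'\le M+2/\delta$. By (\ref{transfer}),
$\sigma_{\Sm'}(F(z_j))\le\theta\eta_j$. Lemma~\ref{mesh} therefore shows that
\begin{equation}\label{size}
\sigma_M<\theta\eta_j/2\quad\Longrightarrow\quad
\#\Sm_j[s]=2\,\#\Sm_j\le4M+8/\delta\quad\mbox{for all }s.
\end{equation}
Consequently, if $\#\T_{j+1}>4M+8/\delta$, then
$\eta_{j+1}\le\eta_j/2\le\sigma_M/\theta$. This proves (\ref{instance}).
\hfill$\Box$

\begin{remark}
Randomness serves only to bound the number of trials. The left side of
$(\ref{good})$ is continuous in $s$, so $(\ref{good})$ holds on a nonempty open
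set. If $s$ instead runs through a fixed dense sequence, each step still
terminates, and all the error bounds remain valid.
\end{remark}

{\em Proof of Theorem~{\rm\ref{rates}}.}
Propositions~\ref{analytic} and \ref{finite} in the Appendix give
$\sigma_M\le ce^{-\beta'M}$ in case (a) and $\sigma_M\le cM^{-k}$ in case (b). If
$\#\T_j\ge16/\delta+8$, the largest $M$ allowed in (\ref{instance}) is at least
$\#\T_j/8$, and the error bounds follow. For smaller meshes they follow from
$E_j\le r_0$ by increasing $c$.

The tolerance $\epsilon$ is reached within $\lceil\log_2(\eta_0/\epsilon)\rceil$
steps, each using at most $4/3$ draws on average. In case (a), there is
$M=O(\log(1/\epsilon))$ with $\sigma_M<\theta\epsilon/2$. By (\ref{size}), every
mesh tried while $\eta_j>\epsilon$ has at most $4M+8/\delta$ points.
\hfill$\Box$

By Lemma~\ref{mesh}, each call to {\sc mesh} in case (a) solves
$O(\log^3(1/\epsilon))$ scalar root-finding problems.

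\section{Example}\label{example}
The test problem in \cite{HLMRW} is to minimize $\frac12\int_0^1(x^2+u^2)\,dt$
subject to $\dot x=u$, $u\le1$, and $x(0)=(1+3e)/(2(1-e))$. Rescale time and add a
state for the cost. Then (A1) is immediate, and (A2) holds because only the
initial state is constrained. Condition (A3) holds because the second variation
is $\int(\xi^2+v^2)\,dt$. The control component of $\kappa$ is
$\min\{1,-\lambda\}$.

The optimal control equals 1 on $[0,1/2]$ and is a combination of $e^{\pm t}$ on
$[1/2,1]$, with a corner at $t=1/2$. Because of this corner, global polynomials
can converge only algebraically in $H^1$. In \cite{HLMRW}, the proved rate for the
nodal errors is $O(N^{\epsilon-1})$, and the observed rate is $O(N^{-2})$.

On each of the two arcs, $\dot z^*$ is the restriction of an entire function of
exponential type. Taylor polynomials with $N$ terms have error at most
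$c^{N+1}/N!$ there, so $\sigma_M\le c\exp(-\beta'M\log M)$. By (\ref{instance}),
the adaptive method satisfies
\[
E_j\le c\exp(-\beta\,\#\T_j\log\#\T_j)
\]
for some $\beta>0$, although it is given no information about the junction.

\section{Conclusions}
Under standard second-order conditions, Gauss collocation with a suitable mesh
adaptation rule is as accurate as best $hp$-approximation with free knots, up to
constant factors. For analytic data, it converges exponentially in the number of
collocation points in the presence of control and mixed constraints. The residual
that drives the algorithm is equivalent to the error, uniformly in the mesh and
the degrees.

The theory is local, like that of \cite{HHMRW,HLMRW}. The solver must return the
nearby local minimizer, and the admissible ranges of $\theta$ and $\delta$ depend
on stability constants that were obtained by compactness. We have assumed that
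the nonlinear programs, integrals, and scalar equations are solved exactly, and we
report no computations. The theorems concern the algorithm stated here, and not
the refinement rules in existing software. Active pure state constraints violate
(A1), while bang-bang and singular controls violate the continuity of $u^*$ or
(A3). These cases are not covered.

\section{Appendix: Best approximation of the optimal solution}
The first result uses the finiteness of switching for piecewise analytic systems,
which is known from the work of Sussmann \cite{Sussmann} and of Pang and Shen
\cite{PS}. We include a direct proof of the version needed here.

\begin{proposition}\label{analytic}
If $f$ and $g$ are analytic near the optimal trajectory, then $\Omega$ has a
finite partition into closed intervals, on each of which $z^*$ agrees with a
function analytic in a neighborhood of the interval. Consequently,
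$\sigma_M\le ce^{-\beta'M}$ for some $\beta'>0$.
\end{proposition}

\begin{proof}
Fix $t_0<1$ and shift time so that $t_0=0$. Locally, $F$ is independent of $t$ and
is a Lipschitz selection of the analytic maps $F_\alpha$.

We claim that for every $k$, there is a polynomial $p_k$ with
$z^*(t)=p_k(t)+O(t^{k+1})$ as $t\downarrow0$. This is clear for $k=0$. Given $p_k$,
any two of the analytic functions $F_\alpha(p_k(t))$ either coincide or differ at
every small $t>0$. By continuity, $F(p_k(t))$ agrees with a single one of them for
all small $t>0$. Hence $\dot z^*=F(z^*)$ equals an analytic function up to
$O(t^{k+1})$, and integration yields $p_{k+1}$. Thus $z^*$ has an asymptotic power
series $\hat z$, and the asymptotic series of $\dot z^*$ is the formal derivative
$\hat z'$.

Let $\Sigma'$ consist of the $\alpha$ for which $\dot z^*(t)=F_\alpha(z^*(t))$ at
arbitrarily small $t>0$. For such $\alpha$, the asymptotic series of
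$\dot z^*-F_\alpha(z^*)$ must vanish, so $\hat z'=F_\alpha(\hat z)$ formally. This
equation determines the coefficients of $\hat z$ recursively. Hence $\hat z$ is
the Taylor series of the analytic solution of $\dot w=F_\alpha(w)$, $w(0)=z^*(0)$.
In particular, $w$ is the same for all $\alpha\in\Sigma'$.

For each small $t>0$, there is $\alpha\in\Sigma'$ with
\[
|\dot z^*(t)-\dot w(t)|=|F_\alpha(z^*(t))-F_\alpha(w(t))|\le c\,|z^*(t)-w(t)|.
\]
By Gronwall's inequality, $z^*=w$ on a right neighborhood of $t_0$. The same
argument applies on the left of any $t_0>-1$, and compactness gives the partition.

By Bernstein's theorem \cite{DL}, a function analytic near a closed interval is
approximated there by polynomials with an error that decays geometrically in the
degree. Dividing the $M$ points equally among the intervals gives the bound for
$\sigma_M$.
\end{proof}

For finite smoothness, the number of junctions can be infinite. Nevertheless, only
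a bounded number of them matter at each scale.

\begin{proposition}\label{finite}
If $f$ and $g$ are $C^{k+1}$ near the optimal trajectory, $k\ge1$, then
$\sigma_M\le cM^{-k}$.
\end{proposition}

\begin{proof}
Let $J=[a,a+h]\subset\Omega$. By Lemma~\ref{select} and compactness, when $h$ is
small, $F$ is a selection of at most $2^{n_g}$ maps $F_\alpha$ on a ball of fixed
radius about $z^*(a)$, for all $t\in J$. Their $C^k$ norms are bounded
independently of $J$. Let $P_\alpha$ be the Taylor polynomial of $F_\alpha$ of
degree $k-1$ at $z^*(a)$. Call a piecewise polynomial on $J$ {\em simple} if its
degree and its number of pieces are bounded independently of $J$.

Suppose that $1\le i\le k$ and that $p$ is simple with $|z^*-p|\le ch^i$ on $J$.
For $i=1$, we can take $p=z^*(a)$. At every $t\in J$, there is $\alpha$ with
$\dot z^*(t)=F_\alpha(z^*(t))$, and then
\[
|\dot z^*(t)-P_\alpha(p(t))|\le\epsilon:=c_1h^i
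\]
for a constant $c_1>0$. Fix a piece of $p$ and a component $\phi$ of $\dot z^*$,
and let $q_\alpha$ be the corresponding component of $P_\alpha(p)$. Cut the piece
at the roots of those polynomials $q_\alpha-q_{\alpha'}\pm3\epsilon$ that are not
identically zero. The number of cuts is bounded.

On each resulting open interval, the relation
$|q_\alpha-q_{\alpha'}|\le3\epsilon$ either always holds or never holds. Group the
indices into the connected classes of this relation. To each class, assign the set
of $t$ at which $|\phi-q_\alpha|\le\epsilon$ for some $\alpha$ in the class. These
sets are relatively closed, are disjoint, and cover the interval, so one of them
is the whole interval. Hence $\phi$ is within $(1+3\cdot2^{n_g})\epsilon$ of a
single $q_\alpha$ on that interval.

Combining the cuts for all components, we obtain a simple approximation to
$\dot z^*$ with error $O(h^i)$. Its integral, started at $z^*(a)$, is a simple
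approximation to $z^*$ with error $O(h^{i+1})$. By induction, $\dot z^*$ has a
simple approximation on $J$ with error $O(h^k)$. Partitioning $\Omega$ into
intervals of length $h$ gives a mesh of size $O(1/h)$ with best approximation
error $O(h^k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} {\sc G.~Abadia-Doyle and A.~V. Rao}, {\em Modified Legendre-Gauss
collocation method for solving optimal control problems with nonsmooth solutions},
arXiv:2406.06824, 2024.

\bibitem{AF} {\sc J.-P. Aubin and H.~Frankowska}, {\em Set-Valued Analysis},
Birkh\"auser, Boston, 1990.

\bibitem{Bellman} {\sc R.~Bellman}, {\em On the approximation of curves by line
segments using dynamic programming}, Comm. ACM, 4 (1961), p.~284.

\bibitem{Benson} {\sc D.~A. Benson, G.~T. Huntington, T.~P. Thorvaldsen, and
A.~V. Rao}, {\em Direct trajectory optimization and costate estimation via an
orthogonal collocation method}, J. Guid. Control Dyn., 29 (2006), pp.~1435--1440.

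\bibitem{Binev} {\sc P.~Binev}, {\em Tree approximation for $hp$-adaptivity},
SIAM J. Numer. Anal., 56 (2018), pp.~3346--3357.

\bibitem{CNSV} {\sc C.~Canuto, R.~H. Nochetto, R.~Stevenson, and M.~Verani},
{\em Convergence and optimality of $hp$-AFEM}, Numer. Math., 135 (2017),
pp.~1073--1119.

\bibitem{CDHY} {\sc W.~Chen, W.~Du, W.~W. Hager, and L.~Yang}, {\em Bounds for
integration matrices that arise in Gauss and Radau collocation}, Comput. Optim.
Appl., 74 (2019), pp.~259--273.

\bibitem{Clarke} {\sc F.~H. Clarke}, {\em On the inverse function theorem},
Pacific J. Math., 64 (1976), pp.~97--102.

\bibitem{DHR} {\sc C.~L. Darby, W.~W. Hager, and A.~V. Rao}, {\em An $hp$-adaptive
pseudospectral method for solving optimal control problems}, Optim. Control Appl.
Meth., 32 (2011), pp.~476--502.

\bibitem{DL} {\sc R.~A. DeVore and G.~G. Lorentz}, {\em Constructive
Approximation}, Springer, Berlin, 1993.

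\bibitem{DHM} {\sc A.~L. Dontchev, W.~W. Hager, and K.~Malanowski}, {\em Error
bounds for Euler approximation of a state and control constrained optimal control
problem}, Numer. Funct. Anal. Optim., 21 (2000), pp.~653--682.

\bibitem{DHPY} {\sc A.~L. Dontchev, W.~W. Hager, A.~B. Poore, and B.~Yang},
{\em Optimality, stability, and convergence in nonlinear control}, Appl. Math.
Optim., 31 (1995), pp.~297--326.

\bibitem{EHR} {\sc J.~D. Eide, W.~W. Hager, and A.~V. Rao}, {\em Modified
Legendre-Gauss-Radau collocation method for solving optimal control problems with
nonsmooth solutions}, arXiv:1909.03326, 2019.

\bibitem{ET} {\sc P.~Erd\H{o}s and P.~Tur\'an}, {\em On interpolation I}, Ann. of
Math., 38 (1937), pp.~142--155.

\bibitem{FN} {\sc M.~Feischl and D.~Niederkofler}, {\em Optimal adaptive implicit
time stepping}, arXiv:2506.18809, 2025.

\bibitem{Garg} {\sc D.~Garg, M.~A. Patterson, W.~W. Hager, A.~V. Rao, D.~A. Benson,
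and G.~T. Huntington}, {\em A unified framework for the numerical solution of
optimal control problems using pseudospectral methods}, Automatica, 46 (2010),
pp.~1843--1851.

\bibitem{GY} {\sc W.~Gong and N.~Yan}, {\em Adaptive finite element method for
elliptic optimal control problems: convergence and optimality}, arXiv:1505.01632,
2015.

\bibitem{Hager79} {\sc W.~W. Hager}, {\em Lipschitz continuity for constrained
processes}, SIAM J. Control Optim., 17 (1979), pp.~321--337.

\bibitem{HHMRW} {\sc W.~W. Hager, H.~Hou, S.~Mohapatra, A.~V. Rao, and X.-S. Wang},
{\em Convergence rate for a Radau $hp$ collocation method applied to constrained
optimal control}, Comput. Optim. Appl., 74 (2019), pp.~275--314.

\bibitem{HHR} {\sc W.~W. Hager, H.~Hou, and A.~V. Rao}, {\em Convergence rate for a
Gauss collocation method applied to unconstrained optimal control}, J. Optim.
Theory Appl., 169 (2016), pp.~801--824.

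\bibitem{HLMRW} {\sc W.~W. Hager, J.~Liu, S.~Mohapatra, A.~V. Rao, and X.-S. Wang},
{\em Convergence rate for a Gauss collocation method applied to constrained optimal
control}, SIAM J. Control Optim., 56 (2018), pp.~1386--1411.

\bibitem{HR} {\sc G.~V. Haman III and A.~V. Rao}, {\em Adaptive mesh refinement and
error estimation method for optimal control using direct collocation},
arXiv:2410.07488, 2024.

\bibitem{LHR} {\sc F.~Liu, W.~W. Hager, and A.~V. Rao}, {\em Adaptive mesh
refinement method for optimal control using nonsmoothness detection and mesh size
reduction}, J. Franklin Inst., 352 (2015), pp.~4081--4106.

\bibitem{MHR} {\sc A.~T. Miller, W.~W. Hager, and A.~V. Rao}, {\em Mesh refinement
method for solving optimal control problems with nonsmooth solutions using jump
function approximations}, arXiv:2003.11676, 2020.

\bibitem{NW} {\sc J.~Nocedal and S.~J. Wright}, {\em Numerical Optimization},
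2nd ed., Springer, New York, 2006.

\bibitem{PS} {\sc J.-S. Pang and J.~Shen}, {\em Strongly regular differential
variational systems}, IEEE Trans. Automat. Control, 52 (2007), pp.~242--255.

\bibitem{PHR} {\sc M.~A. Patterson, W.~W. Hager, and A.~V. Rao}, {\em A $ph$ mesh
refinement method for optimal control}, Optim. Control Appl. Meth., 36 (2015),
pp.~398--421.

\bibitem{GPOPS} {\sc M.~A. Patterson and A.~V. Rao}, {\em GPOPS-II: A MATLAB
software for solving multiple-phase optimal control problems using $hp$-adaptive
Gaussian quadrature collocation methods and sparse nonlinear programming}, ACM
Trans. Math. Software, 41 (2014), Article 1.

\bibitem{Robinson} {\sc S.~M. Robinson}, {\em Strongly regular generalized
equations}, Math. Oper. Res., 5 (1980), pp.~43--62.

\bibitem{Scholtes} {\sc S.~Scholtes}, {\em Introduction to Piecewise Differentiable
Equations}, Springer, New York, 2012.

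\bibitem{Sussmann} {\sc H.~J. Sussmann}, {\em Bounds on the number of switchings
for trajectories of piecewise analytic vector fields}, J. Differential Equations,
43 (1982), pp.~399--418.

\bibitem{Szego} {\sc G.~Szeg\H{o}}, {\em Orthogonal Polynomials}, 4th ed., Amer.
Math. Soc., Providence, RI, 1975.

\bibitem{TM} {\sc E.~Tr\'elat and D.~Mortari}, {\em State-constrained optimal
control with the theory of functional connections: squared slacks and junction
exponents}, arXiv:2611.13047, 2026.

\bibitem{WW} {\sc D.~Wachsmuth and J.-E. Wurst}, {\em Exponential convergence of
$hp$-finite element discretization of optimal boundary control problems with
elliptic partial differential equations}, SIAM J. Control Optim., 54 (2016),
pp.~2526--2552.

\bibitem{ZM} {\sc D.~Zheng and W.~Mei}, {\em A posteriori second-order guarantees
for Bolza problems via collocation}, arXiv:2604.05811, 2026.

\bibitem{Zygmund} {\sc A.~Zygmund}, {\em Trigonometric Series}, Vol.~II, 2nd ed.,
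Cambridge University Press, Cambridge, 1959.

\end{thebibliography}
\end{document}
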